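# A Short Proof That Proper Signaling Is Optimal in the Two-User Gaussian Interference Channel with TIN and Time-Sharing

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hellings and Utschick showed that neither improper signals nor symbol extensions enlarge the rate region of the two-user Gaussian interference channel if the inputs are Gaussian, interference is treated as noise (TIN), and coded time-sharing is allowed. We give a short, self-contained proof of this theorem. Every transmit strategy is replaced by time-sharing over its eigenvalues, directly in the given complex channel. The determinant bound behind this step, which is due to Fiedler, is derived in a few lines by scaling the columns of one matrix and bounding the lengths of its rows. The only tools are the spectral theorem and Hadamard's inequality. No channel enhancement, optimization over matrices, majorization, or rearrangement argument is needed.

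## I. Introduction

A zero-mean complex Gaussian signal $x$ is called *proper* if $\mathrm E[x^2]=0$ [1]. Such signals achieve the capacity of a single link with proper Gaussian noise, but they can be suboptimal once several links interfere. Improper signals can increase the degrees of freedom of the three-user interference channel [2]. With two users who treat interference as noise (TIN), they can enlarge both the rate region of pure strategies and its convex hull [3], [4].

The two-user gain disappears under *coded time-sharing*, where the transmit powers are averaged along with the rates. Hellings and Utschick established this first for one-sided interference [5] and then for the general two-user channel [6], where they also ruled out gains from symbol extensions. Their proof passes to an enhanced channel with real coefficients and compares four rate regions by means of three lemmas. The method was carried over to multiantenna receivers in [7].

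For real-valued channels, symbol extensions had been treated by Beigi, Liu, Nair, and Yazdanpanah [8] and by Nair and Ng [9]. From these works, we adopt the idea of using oppositely ordered eigenvalues as the powers of time slots. It is justified by a determinant inequality of Fiedler [10]. However, that inequality carries essentially the whole difficulty, so merely quoting it would not simplify the proof.

In this paper, we simplify both parts of the argument. First, we apply the eigenvalue construction to the complex channel itself, which makes the enhanced channel unnecessary. Second, we derive the determinant inequality from an explicit column scaling and a single use of Hadamard's inequality. Section III contains the complete proof, and Section IV compares it with earlier arguments. The appendix deduces the multiantenna theorem of [7] in the same way.

*Notation:* We write $\mathbf I$ for the identity matrix and $(\cdot)^{\mathrm T}$ for the transpose. For a user $k\in\{1,2\}$, the other user is $j=3-k$.

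## II. System Model and Time-Sharing

The channel is

$$
y_k=h_{k1}x_1+h_{k2}x_2+\eta_k,\qquad k=1,2, \tag{1}
$$

with arbitrary constant coefficients $h_{km}\in\mathbb C$ and memoryless proper Gaussian noise $\eta_k$ of variance $c_k>0$. The inputs are zero-mean Gaussian and independent of each other and of the noise. We set $g_{km}=|h_{km}|^2/c_k$.

### A. Pure Strategies and Symbol Extensions

A strategy may span any number $T\ge1$ of channel uses. The real and imaginary parts of the $T$ symbols of user $k$ form a real Gaussian vector of dimension $n=2T$, whose covariance matrix we write as $\frac12\mathbf Q_k$. A *pure strategy* is thus a pair $\mathcal X=(\mathbf Q_1,\mathbf Q_2)$ of real symmetric positive semidefinite $n\times n$ matrices. This covers every form of impropriety and of correlation over time. The power of user $k$ per channel use is $\frac1n\operatorname{tr}\mathbf Q_k$.

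In these coordinates, multiplication by $h_{km}$ is $|h_{km}|$ times an orthogonal matrix $\mathbf U_{km}$. With $\mathbf S_{km}=g_{km}\mathbf U_{km}\mathbf Q_m\mathbf U_{km}^{\mathrm T}$, the TIN rate of user $k$, i.e., the mutual information per channel use between input $k$ and output $k$, is

$$
r_k(\mathcal X)=\frac1n\log_2\frac{\det(\mathbf I+\mathbf S_{k1}+\mathbf S_{k2})}{\det(\mathbf I+\mathbf S_{kj})}. \tag{2}
$$

Proper signaling with powers $p_1,p_2\ge0$ and no symbol extension is the case $T=1$, $\mathbf Q_k=p_k\mathbf I$. We call this a *proper strategy*. Its rates are

$$
f_k(p_1,p_2)=\log_2\frac{1+g_{k1}p_1+g_{k2}p_2}{1+g_{kj}p_j}. \tag{3}
$$

### B. Time-Sharing

Given power budgets $P_1,P_2$, the time-sharing rate region $\mathcal R$ consists of all nonnegative pairs $(R_1,R_2)$ such that

$$
R_k\le\sum_{\ell=1}^L\tau_\ell\, r_k(\mathcal X^{(\ell)}),\qquad
\sum_{\ell=1}^L\tau_\ell\,\frac{\operatorname{tr}\mathbf Q_k^{(\ell)}}{n_\ell}\le P_k,\qquad k=1,2, \tag{4}
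$$

for some pure strategies $\mathcal X^{(1)},\dots,\mathcal X^{(L)}$ of dimensions $n_1,\dots,n_L$ and some weights $\tau_\ell\ge0$ that sum to one. Admitting only proper strategies gives the subset $\mathcal R_{\mathrm{proper}}\subseteq\mathcal R$.

## III. Main Result

The following statement is [6, Th. 1].

**Theorem 1.** *For all channel coefficients, noise variances, and power budgets, $\mathcal R=\mathcal R_{\mathrm{proper}}$. That is, under Gaussian inputs and TIN, every rate pair achievable with coded time-sharing is achievable with proper signals and without symbol extensions.*

We first deduce the theorem from Lemma 1, a bound on the determinant of a sum, which is stated and proven directly afterwards.

*Proof of Theorem 1.* Take a pure strategy $\mathcal X$, and list the eigenvalues of $\mathbf Q_1$ and $\mathbf Q_2$ in opposite orders:

$$
p_{1,1}\ge\dots\ge p_{1,n}\ge0,\qquad 0\le p_{2,1}\le\dots\le p_{2,n}.
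$$

Since $\mathbf U_{km}$ is orthogonal, $\mathbf S_{km}$ has the eigenvalues $g_{km}p_{m,t}$. The denominator in (2) therefore equals $\prod_t(1+g_{kj}p_{j,t})$. By Lemma 1 with $\mathbf A=\mathbf I+\mathbf S_{k1}$ and $\mathbf B=\mathbf S_{k2}$, the numerator is at most $\prod_t(1+g_{k1}p_{1,t}+g_{k2}p_{2,t})$. Hence, for both $k=1$ and $k=2$,

$$
r_k(\mathcal X)\le\frac1n\sum_{t=1}^n f_k(p_{1,t},p_{2,t}),\qquad
\frac{\operatorname{tr}\mathbf Q_k}{n}=\frac1n\sum_{t=1}^n p_{k,t}. \tag{5}
$$

If $\mathcal X$ occurs in (4) with weight $\tau$, replace it by the $n$ proper strategies with powers $(p_{1,t},p_{2,t})$, each with weight $\tau/n$. By (5), neither average rate decreases and neither average power changes. Doing so for every strategy in (4) gives $\mathcal R\subseteq\mathcal R_{\mathrm{proper}}$. ∎

**Lemma 1** (Fiedler's inequality [10]). *Let $\mathbf A$ and $\mathbf B$ be real symmetric $n\times n$ matrices with eigenvalues $a_1\ge\dots\ge a_n>0$ and $0\le b_1\le\dots\le b_n$, respectively. Then*

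$$
\det(\mathbf A+\mathbf B)\le\prod_{t=1}^n(a_t+b_t). \tag{6}
$$

We use Hadamard's inequality in its geometric form: the absolute value of a determinant is at most the product of the Euclidean lengths of its rows [11, Sec. 7.8]. The idea is to scale the columns of the table $[a_s+b_t]$ so that each row has its maximum on the diagonal. For example, with $a=(3,1)$ and $b=(0,2)$, multiplying the second column by $3/5$ gives

$$
\begin{bmatrix}3&5\\1&3\end{bmatrix}\longrightarrow\begin{bmatrix}3&3\\1&9/5\end{bmatrix}.
$$

In any dimension, it suffices to make each diagonal entry equal to its right neighbor.

*Proof of Lemma 1.* Define $d_1=1$ and

$$
(a_t+b_{t+1})\,d_{t+1}=(a_t+b_t)\,d_t,\qquad t=1,\dots,n-1. \tag{7}
$$

Since $b_{t+1}\ge b_t$, we have $d_t\ge d_{t+1}>0$. For every $s$, (7) yields

$$
(a_s+b_{t+1})\,d_{t+1}-(a_s+b_t)\,d_t=(a_t-a_s)(d_t-d_{t+1}).
$$

The right side is nonnegative for $t<s$ and nonpositive for $t\ge s$. Thus,

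$$
0<(a_s+b_t)\,d_t\le(a_s+b_s)\,d_s\qquad\text{for all } s,t. \tag{8}
$$

Now choose orthonormal bases $(\mathbf u_s)$ and $(\mathbf v_t)$ with $\mathbf A\mathbf u_s=a_s\mathbf u_s$ and $\mathbf B\mathbf v_t=b_t\mathbf v_t$. Let $\mathbf M$ be the matrix with entries

$$
M_{st}=d_t\,\mathbf u_s^{\mathrm T}(\mathbf A+\mathbf B)\mathbf v_t=(a_s+b_t)\,d_t\;\mathbf u_s^{\mathrm T}\mathbf v_t. \tag{9}
$$

Because $\sum_t(\mathbf u_s^{\mathrm T}\mathbf v_t)^2=1$, (8) shows that row $s$ of $\mathbf M$ has length at most $(a_s+b_s)d_s$. Moreover, $\mathbf M$ arises from $\mathbf A+\mathbf B$ by multiplication with two orthogonal matrices and with $\operatorname{diag}(d_1,\dots,d_n)$. Hadamard's inequality therefore gives

$$
\det(\mathbf A+\mathbf B)\prod_{t=1}^n d_t=|\det\mathbf M|\le\prod_{s=1}^n(a_s+b_s)\,d_s.
$$

Cancelling $\prod_t d_t$ proves (6). ∎

This completes the proof of the theorem. Repeated eigenvalues, singular covariance matrices, and vanishing channel coefficients need no separate treatment.

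## IV. Related Literature and Remarks on the Proof

### A. Channel Enhancement

The proof in [6] constructs a channel in which both rate bounds in (5) can be attained with equality, and then returns to the original channel. Attainability plays no role above. The right sides of (5) are already the rates and powers of a time-sharing scheme for the original channel.

The appendix of [6] also uses the bound (6), which it attributes to Hadamard's inequality and an exchange argument for the ordering. In the basis used there, one summand is diagonal. A direct application of Hadamard's inequality for positive definite matrices then produces the diagonal entries of the other summand rather than its eigenvalues, and this can be too weak. For

$$
\mathbf A=\begin{bmatrix}2&0\\0&1\end{bmatrix},\qquad \mathbf B=\begin{bmatrix}2&2\\2&2\end{bmatrix},
$$

it gives the bound $12$, whereas (6) asserts $10$. The bound stated in [6] is correct, but this step requires a further argument. The proof of Lemma 1 supplies one and also dispenses with the exchange argument.

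### B. The Determinant Bound

The shortest earlier route that we are aware of is to transfer the argument of [9] to complex channels and to invoke (6). To be self-contained, it must include a proof of (6), and there are two standard ones.

Fiedler's proof [10] maximizes the determinant over all unitary conjugates of one matrix. A first-order perturbation shows that the two matrices commute at a maximizer, and the best pairing of the eigenvalues must then be identified. The other proof combines Lidskii's majorization theorem with the Schur concavity of the product (see [12] for these tools). In Section III, all of this is replaced by the scalar recursion (7) and one estimate of row lengths.

The two devices behind this estimate have precedents, and we claim no priority for either. Expressing $\det(\mathbf A+\mathbf B)$ through an entrywise product with a unitary matrix, as in (9), is familiar from work on sums of normal matrices. See in particular Drury [13], who bounds determinants of such products. Scaling a matrix so that the entries of an optimal assignment dominate is a standard use of assignment duality (e.g., [14]). The point here is that the opposite ordering makes the scaling explicit, so that no duality theorem is required.

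## V. Discussion and Outlook

The optimality of proper signaling rests on the fact that one pairing of eigenvalues serves both receivers: a strong component of one user is matched with a weak component of the other. This pairing does not depend on the channel. Hence, a single time-sharing scheme of $2T$ proper strategies is at least as good as a given strategy of length $T$ in all channels of the form (1) simultaneously. Since only the orthogonality of $\mathbf U_{km}$ was used, the theorem also holds if the channel phases vary over time in a known way.

The proof shows where the assumptions enter. Power averaging is needed because an individual eigenvalue $p_{k,t}$ may exceed $P_k$. Having only two users ensures that the denominator in (2) is determined by the spectrum of a single input. With three users, it also depends on the relative orientation of two interferers, which is the effect exploited in [2].

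The number of receive antennas is immaterial, as the appendix shows. With several transmit antennas, the received spectra are no longer determined by the transmitted ones, so a further idea would be needed.

## Appendix

We show that Lemma 1 also gives [7, Th. 1], i.e., Theorem 1 for channel vectors $\mathbf h_{km}\in\mathbb C^{N_k}$ and proper noise whitened to identity covariance. This appendix is not needed for Section III.

Fix a receiver $k$, and set

$$
\alpha=\|\mathbf h_{k1}\|^2,\quad \beta=\|\mathbf h_{k2}\|^2,\quad \gamma=|\langle\mathbf h_{k1},\mathbf h_{k2}\rangle|,\quad \delta=\alpha\beta-\gamma^2\in[0,\alpha\beta].
$$

The real matrices $\mathbf H_1,\mathbf H_2$ that represent the two channel vectors over $T$ channel uses satisfy $\mathbf H_1^{\mathrm T}\mathbf H_1=\alpha\mathbf I$, $\mathbf H_2^{\mathrm T}\mathbf H_2=\beta\mathbf I$, and $\mathbf H_1^{\mathrm T}\mathbf H_2=\gamma\mathbf O$ for an orthogonal matrix $\mathbf O$. The rate is given by (2) with $\mathbf S_{km}=\mathbf H_m\mathbf Q_m\mathbf H_m^{\mathrm T}$. Replacing $(\mathbf H_2,\mathbf Q_2)$ by $(\mathbf H_2\mathbf O^{\mathrm T},\mathbf O\mathbf Q_2\mathbf O^{\mathrm T})$ changes neither $\mathbf S_{k2}$ nor the eigenvalues $p_{2,t}$. When bounding $r_k$, we may thus assume $\mathbf O=\mathbf I$.

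By the identity $\det(\mathbf I+\mathbf X\mathbf Y)=\det(\mathbf I+\mathbf Y\mathbf X)$, the denominator in (2) is $\prod_t(1+\|\mathbf h_{kj}\|^2p_{j,t})$, and the numerator is

$$
\det\begin{bmatrix}\mathbf I+\alpha\mathbf Q_1&\gamma\mathbf Q_2\\ \gamma\mathbf Q_1&\mathbf I+\beta\mathbf Q_2\end{bmatrix}
=\det\big(\mathbf I+\alpha\mathbf Q_1+(\beta\mathbf I+\delta\mathbf Q_1)\mathbf Q_2\big). \tag{10}
$$

The equality follows from the Schur complement formula because the two left blocks commute.

If $\beta>0$, factor out $\beta\mathbf I+\delta\mathbf Q_1$ and apply Lemma 1 to

$$
\mathbf A=(\beta\mathbf I+\delta\mathbf Q_1)^{-1}(\mathbf I+\alpha\mathbf Q_1),\qquad \mathbf B=\mathbf Q_2.
$$

The matrix $\mathbf A$ is symmetric. Its eigenvalues $(1+\alpha p_{1,t})/(\beta+\delta p_{1,t})$ are positive, and they are nonincreasing in $t$ since $\delta\le\alpha\beta$. Hence, (10) is at most

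$$
\prod_{t=1}^n\big(1+\alpha p_{1,t}+\beta p_{2,t}+\delta p_{1,t}p_{2,t}\big).
$$

If $\beta=0$, then $\delta=0$, and this bound holds with equality.

For a proper strategy, (10) gives

$$
f_k(p_1,p_2)=\log_2\frac{1+\alpha p_1+\beta p_2+\delta p_1p_2}{1+\|\mathbf h_{kj}\|^2p_j}.
$$

Thus, (5) holds at both receivers, and the replacement of strategies in the proof of Theorem 1 applies unchanged. ∎
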